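\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Ka}{K_{\rm a}}
\newcommand{\eM}{\epsilon_{\rm MD}}
\newcommand{\eF}{\epsilon_{\rm FA}}
\newcommand{\Wh}{\widehat{\mathcal W}}
\newcommand{\nb}{\bar n}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\Ed}{E_{\rm det}}
\newcommand{\Es}{E_{\rm sum}}

\title{Matching Bounds for Unsourced Multiple Access\\ With Random User Activity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Ngo \emph{et al.} (2022) bounded the misdetection (MD) and false-alarm (FA) probabilities achievable on the Gaussian unsourced multiple access channel when the number of active users is random and unknown. They left open whether the resulting $3$--$4$~dB penalty is fundamental. We derive a new random-coding bound, together with converse bounds that hold for all codes, and show that they match asymptotically. For large payloads, we determine the whole first-order MD--FA region for every limiting distribution of the load. For Poisson activity and vanishing targets, under growth conditions, the minimum energy is asymptotically the larger of a single-user detection energy and a sum-rate energy. For $128$ bits, $19200$ channel uses, and targets $10^{-3}$, the achievable energy per bit drops from $4.88$ to $0.53$~dB with $50$ users on average, and from $5.56$ to $2.42$~dB with $300$. Both values lie below Polyanskiy's bound for a known number of users. In both cases, the true penalty for not knowing this number is at most $0.75$~dB.
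\end{abstract}

\section{Introduction}
Devices in the Internet of Things send short packets at unpredictable times on a small energy budget. Polyanskiy~\cite{Pol} modeled this by letting all users share a codebook and asking the receiver only for the list of messages. His random-coding bound assumes that the number $\Ka$ of active users is known. Ngo, Lancho, Durisi, and Graell i Amat~\cite[Th.~1]{Ngo} removed this assumption with a decoder that estimates $\Ka$ and searches over lists of nearby sizes. For MD and FA targets of $10^{-3}$, their bound needs $3$--$4$~dB more energy than Polyanskiy's. They left open both the necessity of this loss and a converse for general codes.

The bound of~\cite{Ngo} is the benchmark for this channel in the monograph~\cite{ARF}. Its approach has been carried over to individual codebooks~\cite{Liu} and, along with converse bounds, to multiple-antenna fading channels~\cite{Gao}. Optimal decoding of orthogonal codebooks under unknown load is studied in~\cite{Kaz}. For known $\Ka$, the many-user bounds of~\cite{ZPT} nearly meet at low user density, and a scalar Neyman--Pearson trade-off appears in the decoupled analysis of~\cite{Fen}. A tighter known-$\Ka$ bound is reported in~\cite{Han}. It involves constants estimated from a trained network, so we do not compare with it.

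\subsubsection*{Contributions}
We replace~\cite[Th.~1]{Ngo} by a finite-blocklength bound (Theorem~\ref{th:main}) and prove that it leads to asymptotically optimal codes. The codebook is spherical, and each codeword is tested against a residual computed without it. This test is borrowed from leave-one-out conditional randomization tests in statistics~\cite{LKJR,CMW}. Our contribution here is a nonasymptotic bound on its power that remains effective up to the sum capacity.

We then prove two converses for arbitrary codes. One refines the list-decoding argument of~\cite{Tut}. The other bounds the area under the per-user success probability, viewed as a function of the number of users. Together with Theorem~\ref{th:main}, they give the first-order MD--FA region for every load distribution (Theorem~\ref{th:region}). For Poisson activity, they also locate the load up to which interference is asymptotically free, and give the MD--FA trade-off below that load to within a factor $1+o(1)$ (Theorem~\ref{th:poisson}).

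\subsubsection*{Paper Outline}
Section~\ref{s:model} gives the model, Section~\ref{s:rc} the random-coding bound, and Section~\ref{s:conv} the converses and optimality results. Numerical results, a discussion, and the conclusion follow. All proofs are in the appendices.

\subsubsection*{Notation}
We write $[m]=\{1,\dots,m\}$, $x^+=\max\{x,0\}$, $\nb=n-1$, and $\omega_j(\nu)=\sum_{i\ge j^+}\nu^i/i!$. The Gaussian tail function is $Q$, and $h_{\rm b}$ is the binary entropy. Entropies are in nats.

\section{Random-Access Channel}\label{s:model}
Over $n\ge2$ channel uses, the receiver observes
\[
y=\sum_{i=1}^{\Ka}c_{w_i}+z,\qquad z\sim\CN(0,I_n).
\]
Here $\Ka\sim P_{\Ka}$, the messages $w_i$ are uniform on $[M]$, and all these variables and the noise are independent. Codewords satisfy $\|c_m\|^2\le E=nP$. We put $A=\sqrt{2E}$, $E_{\rm b}/N_0=E/\log_2M$, and $c(S)=\sum_{m\in S}c_m$. Let $\mathcal W$ be the set of transmitted messages. Let $p_{\rm c}\le\E[\binom{\Ka}{2}]/M$ be the probability that two users pick the same message.

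\begin{definition}[Random-access code~\cite{Ngo}]
An $(M,n,\eM,\eF)$ code consists of a codebook and a decoder $y\mapsto\Wh\subset[M]$, both depending on common randomness $U$, such that, with $0/0=0$,
\[
P_{\rm MD}=\E\frac{|\mathcal W\setminus\Wh|}{|\mathcal W|}\le\eM,\qquad
P_{\rm FA}=\E\frac{|\Wh\setminus\mathcal W|}{|\Wh|}\le\eF .
\]
\end{definition}
We say that $\Ka$ is \emph{known} if the decoder may also depend on it.

\section{Random-Coding Bound}\label{s:rc}
\subsection{The Leave-One-Out Decoder}
Draw the codewords independently and uniformly from the sphere of radius $\sqrt E$, and let $U$ be the codebook. Fix a continuous, strictly increasing $\Phi\colon(0,\infty)\to\mathbb R$, a threshold $s\in(0,1)$, and an integer $\ell\ge1$. For each message $m$, the receiver computes
\begin{equation}\label{eq:fit}
\widehat S_m=\arg\min_{S\subset[M]\setminus\{m\}}\Phi(\|y-c(S)\|^2)+|S|,\qquad r_m=y-c(\widehat S_m).
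\end{equation}
It \emph{accepts} $m$ if $\operatorname{Re}\langle c_m,r_m\rangle>s\|c_m\|\|r_m\|$. It outputs the accepted messages if there are at least $\ell$ of them, and the empty list otherwise.

\begin{theorem}[Random-coding bound]\label{th:main}
Fix $0<\sigma_-<\sigma_+$ and let $\Xi=[\nb\sigma_-,\nb\sigma_+]$. For every $P_{\Ka}$, this scheme is an $(M,n,\eM,\eF)$ code with
\begin{equation}\label{eq:main}
\eF=\frac M\ell\,Q\big(s\sqrt{2n-3}\big),\qquad
\eM=p_{\rm c}+\sum_{K\ge1}P_{\Ka}(K)\min\Big\{1,\frac{Kq_K}{(K-\ell+1)^+}\Big\}.
\end{equation}
Here $q_K$ bounds the probability that a given one of $K$ distinct transmitted messages is not accepted, and
\begin{align}
q_K&=p_0+\beta_0+\sum_{d=1}^M(\beta_d-\beta_{d-1})\pi_K(d),\label{eq:q}\\
p_0&=2/M+\P[\|z+c_1\|^2\notin\Xi],\notag\\
\eta_d&=\frac{dE}{\nb\sigma_-}\Big(1+\sqrt{(d+1)(\ln M)/n}\Big)^2,\notag\\
b_d&=A\sqrt{(1-s^2)(1-\eta_d)}-s\sqrt{2n-1+A^2\eta_d},\notag\\
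\pi_K(d)&=\sup_{\xi\in\Xi}\E\min\Big\{1,\sum_{T\subset[K-1]}\ \sum_{t'\ge(d-|T|)^+}\frac{M^{t'}}{t'!}\Big(\frac{R_{T,t'}}{V_T}\Big)^{\nb}\Big\}.\label{eq:pi}
\end{align}
We set $\beta_d=Q(b_d)$ if $\eta_d<1$ and $b_d\ge0$, and $\beta_d=1$ otherwise. In~\eqref{eq:pi}, $V_T=\|x+c(T)\|^2$ for a fixed $x$ with $\|x\|^2=\xi$, and, with $\sup\emptyset=0$,
\[
R_{T,t'}=\sup\big\{R>0:\Phi(R)+t'\le\min\{\Phi(V_T),\Phi(\xi)+|T|\}\big\}.
\]
\end{theorem}
\begin{IEEEproof}See Appendix~\ref{a:main}.\end{IEEEproof}

We note three features of the bound.
\begin{enumerate}
\item The FA bound holds for every value of $\Ka$. No estimate of $\Ka$ and no power backoff are needed.
\item The term $\pi_K(d)$ is a union bound, in the style of~\cite{Pol,Ngo}, on the probability of at least $d$ errors in~\eqref{eq:fit}. These errors are not counted as MDs or FAs. They only reduce the energy available to the final test by a fraction $\eta_d$.
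\item Since $\beta_d$ is nondecreasing, $\pi_K$ may be replaced by any upper bound. Since $\pi_K$ is nonincreasing, for every $d\ge1$,
\begin{equation}\label{eq:simple}
q_K\le p_0+\beta_{d-1}+\pi_K(d).
\end{equation}
\end{enumerate}

\subsection{Closed-Form Bounds}
\begin{theorem}[Bounds on $\pi_K$]\label{th:closed}
Let $\tau>0$ and let $J\ge K-1$ be an integer.

(a) Let $\Phi(R)=(\nb/\tau)\ln R$ and $\nu=Me^{-\tau}$. Then
\[
\pi_K(d)\le\sum_{t=0}^J\binom Jt\omega_{d-t}(\nu)e^{-G_t},\qquad
G_t=\max_{\rho\in[0,1]}\rho\Big[\nb\ln\Big(1+\frac{(1-\rho)tP}{\sigma_+}\Big)-\tau t\Big].
\]
If $C=(\nb/J)\ln(1+JP/\sigma_+)$ exceeds $\tau$, then
\begin{equation}\label{eq:mu}
\pi_K(d)\le(e\mu/d)^d\quad\text{for all } d\ge\mu=\nu+Je^{-(C-\tau)^2/(4C)}.
\end{equation}

(b) Let $\Phi(R)=R/\tau$. For each $\xi$ and each $\gamma>0$, the expectation in~\eqref{eq:pi} is at most $B_J(\gamma)+\sum_{t=0}^J\binom Jt\min\{B_t(W_t),B'_t\}$, where
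\begin{gather*}
W_t^{\nb}=\sum_{t'\ge(d-t)^+}\frac{M^{t'}}{t'!}\big((\xi+\tau(t-t'))^+\big)^{\nb},\\
B_t(w)=\min_{\rho\in[0,1]}\Big(\frac{w}{\xi+(1-\rho)\nb tP}\Big)^{\rho\nb},\qquad
B'_t=\min_{\rho\in[1/\nb,1]}\Big(\frac{W_t+(1+\rho)\nb(J-t)P}{\gamma}\Big)^{\rho\nb}.
\end{gather*}
\end{theorem}
\begin{IEEEproof}See Appendix~\ref{a:closed}.\end{IEEEproof}

Part (a) suffices for our asymptotic results. Part (b) is designed for high loads: it pays only once for the event that the received energy is unusually small.

\section{Converse Bounds and Optimality}\label{s:conv}
\subsection{Converse Bounds for Arbitrary Codes}
Let $\bar\epsilon=\eM+\eF+p_{\rm c}+P_{\Ka}(0)$. We assume that $\bar\epsilon<1$ and $\E[\Ka]<M$.

\begin{theorem}[Detection converse]\label{th:det}
Every code satisfies $A\ge Q^{-1}(\bar\epsilon)+Q^{-1}(\E[\Ka]/M)$, even if $\Ka$ is known. If $\Ka\sim{\rm Pois}(\lambda)$ is unknown, then
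\[
A\ge Q^{-1}(\bar\epsilon)+Q^{-1}(\lambda\eF/M).
\]
\end{theorem}
The first inequality is the list-decoding converse of~\cite{Tut}, adapted to lists of variable size.

\begin{theorem}[Area converse]\label{th:area}
Fix a codebook and let $y_j=z+\sum_{i\le j}c_{w_i}$ for $j\in[K]$. Let $\Omega$ be independent of the messages and the noise, and let $\Gamma$ be any discrete random variable. Let $\mathcal L_j$ be a list of at most $\ell$ messages determined by $(y_j,\Omega,\Gamma)$. Assume that $I_j=\mathbf 1\{w_j\in\mathcal L_j\}$ is a function of $(\Omega,z,w_1,\dots,w_j)$. Then $D=\sum_j\E[I_j]$ satisfies, for every $b>0$,
\[
D\ln\frac M\ell-Kh_{\rm b}\Big(\frac DK\Big)-H(\Gamma)\le n\ln\min\bigg\{1+KP,\ (1+b)\Big(\sqrt{1+DP}+2K\sqrt{\frac P{bn}}\Big)^2\bigg\}.
\]
\end{theorem}
In the second expression, only the users that are decoded contribute power to leading order.

\begin{corollary}\label{co:area}
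For $K\in[M]$, let $\bar p=\min_{i\in[K]}\P[i\le\Ka\le K]/(K-i+1)$ and $\theta=\bar\epsilon/(K\bar p)$. If $\theta\le1/2$, then every code, even with $\Ka$ known, satisfies
\[
(1-\theta)\ln(M/K)-h_{\rm b}(\theta)\le(n/K)\ln(1+KP).
\]
\end{corollary}
These three results are proved in Appendix~\ref{a:conv}.

\subsection{The First-Order MD--FA Region}
\begin{theorem}[Arbitrary activity]\label{th:region}
Let $n\to\infty$ with $\ln n=o(\ln M)$, $\ln M=o(n)$, and $E=\alpha\ln M$ for a fixed $\alpha>1$. Suppose that $\Ka(\ln M)/n$ converges in distribution to $\mathsf S$, and let $F(x)=\P[\mathsf S>x]$. Let $S^*$ be the positive root of $S^*=\ln(1+\alpha S^*)$, and define
\[
\psi(f)=\inf\big\{\E[(F(Y)-f)^+]:\ Y\ge0\text{ a random variable},\ \E[Y]\le S^*\big\}.
\]
Let $\Psi$ be the lower convex envelope of $\psi$ on $[0,1]$. For every $\eF\in(0,1)$, the smallest achievable $\eM$ converges to $\Psi(\eF)$, whether or not $\Ka$ is known. Moreover, $\psi(0)$ is achievable with vanishing FA probability.
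\end{theorem}
\begin{IEEEproof}See Appendix~\ref{a:region}.\end{IEEEproof}

The value $\psi(0)$ is the lower convex envelope of the tail $F$, evaluated at $S^*$. If the load concentrates at $S_0>0$, as it does for Poisson activity, then $\Psi(\eF)=(1-\eF)(1-S^*/S_0)^+$.

\subsection{Poisson Activity and Stringent Targets}
Let $\Ka\sim{\rm Pois}(\lambda)$, and let $E^*$ be the infimum of the energies at which an $(M,n,\eM,\eF)$ code exists. Put $L=\ln(M/\lambda)$, $a=\ln(1/\eM)$, and
\[
\Ed=\tfrac12\big(Q^{-1}(\eM)+Q^{-1}(\lambda\eF/M)\big)^2,\qquad
\Es=\frac n\lambda\big(e^{\lambda L/n}-1\big).
\]
Let $X=\max\{\Ed,\Es\}-L$ be the excess over the wideband limit $L$.

\begin{theorem}[Minimum energy]\label{th:poisson}
Consider a sequence of parameters with $\eM\to0$, $a^2=o(\lambda)$, $\lambda^2=o(M\eM)$, $\lambda L=O(n)$, and $\eM^{c}\le\eF\le c\,\eM$ for a constant $c\ge1$.
\begin{enumerate}
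\item We have $E^*=\max\{\Ed,\Es\}+o(X)+O(\eM L)$. If $a=o(L)$, this also holds with $\Ka$ known.
\item If $a=o(L)$ and $\limsup\,(\Es-L)/(\Ed-L)<1$, then
\[
Q\big(\sqrt{2E^*}-Q^{-1}(\lambda\eF/M)\big)=(1+o(1))\,\eM .
\]
\end{enumerate}
\end{theorem}
\begin{IEEEproof}See Appendix~\ref{a:poisson}.\end{IEEEproof}

In particular, $E^*\sim\max\{\Ed,\Es\}$. Part 2 says that, until the sum-rate constraint becomes active, the best code performs like an interference-free binary test for each message.

\section{Numerical Results}
As in~\cite[Fig.~3]{Ngo}, let $M=2^{128}$, $n=19200$, $\Ka\sim{\rm Pois}(\lambda)$, and $\eM=\eF=10^{-3}$. The table gives bounds on the minimum $E_{\rm b}/N_0$ in dB. The first two columns of values are those reported in~\cite{Ngo}. The others are derived in Appendix~\ref{a:num}, with unoptimized parameters.
\begin{center}
\begin{tabular}{c|ccc|cc}
&\multicolumn{3}{c|}{Achievability}&\multicolumn{2}{c}{Converse}\\
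$\lambda$&\cite[Th.~1]{Ngo}&\cite{Pol}, $\Ka$ known&Theorem~\ref{th:main}&$\Ka$ unknown&$\Ka$ known\\\hline
$50$&$4.88$&$0.72$&$\mathbf{0.53}$&$0.08$&$-0.21$\\
$300$&$5.56$&$2.58$&$\mathbf{2.42}$&$1.67$&$1.67$
\end{tabular}
\end{center}
At both loads, revealing $\Ka$ to the receiver saves at most $0.75$~dB. The $3$--$4$~dB gap is therefore not fundamental.

\section{Discussion}
Theorem~\ref{th:region} is achieved by applying Theorem~\ref{th:main} to unequally loaded subframes, so that some of them survive a large $\Ka$. The FA budget is spent by outputting the whole codebook in the most crowded frames. The definition of $P_{\rm FA}$ permits this, but $\psi(0)$ is the more practical benchmark.

Some questions remain. Theorem~\ref{th:poisson} does not cover $\eF\gg\eM$, and it is less precise when $\Es$ dominates. Our numerical bounds for unknown $\Ka$ are still $0.45$ and $0.75$~dB apart. We have not evaluated Theorem~\ref{th:main} for mild targets such as $10^{-1}$, and we do not claim that it dominates~\cite[Th.~1]{Ngo} at every finite set of parameters. As in~\cite{Pol,Ngo}, the decoder has exponential complexity.

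\section{Conclusion}
A leave-one-out test turns a coarse union bound into an asymptotically sharp bound on MD and FA. Together with the detection and area converses, it determines the first-order limits of Gaussian unsourced access for every load distribution, and finer limits for Poisson activity. To first order and at fixed targets, an unknown number of users costs nothing.

\appendices
\section{Proof of Theorem~\ref{th:main}}\label{a:main}
\begin{lemma}\label{le:tail}
Let $v$ be a signed sum of $d$ codewords and $\vartheta=dP$, or let $v=z+c_1$ and $\vartheta=1+P$. For $\varrho=(1+u)^2$ with $u\ge0$,
\[
\P[\|v\|^2>n\vartheta\varrho]\le e^{-n(\varrho-1-\ln\varrho)}\le e^{-nu^2}.
\]
Also, $\P[\|z+c_1\|^2<n(1-u)]\le e^{-nu^2/2}$.
\end{lemma}
\begin{IEEEproof}
The even moments of a spherical coordinate are at most those of a Gaussian of equal variance. Hence $\E e^{2\operatorname{Re}\langle g,v\rangle}\le e^{\vartheta\|g\|^2}$. Averaging over $g\sim\CN(0,tI_n)$ gives $\E e^{t\|v\|^2}\le(1-t\vartheta)^{-n}$, and the Chernoff bound applies. The last claim is the Chernoff bound for $\|z\|^2$, which is stochastically smaller than $\|z+c_1\|^2$.
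\end{IEEEproof}

Below, angles are measured in $\mathbb R^{2n}$.

\subsection{False Alarms}
If $m$ is not transmitted, then $c_m$ is independent of $r_m$. The cosine of their angle has density proportional to $(1-u^2)^{(2n-3)/2}$. The ratio of this density to $e^{-(2n-3)u^2/2}$ is nonincreasing in $|u|$. Hence $m$ is accepted with probability at most $Q(s\sqrt{2n-3})$. A nonempty output has size at least $\ell$, which gives the FA bound.

\subsection{Errors of the Fit}
Condition on $K$ distinct messages. Let $m$ be one of them and $S_0$ the set of the others. Put $x=z+c_m$ and $\xi=\|x\|^2$. Then $y=x+c(S_0)$, and $(x,c_m)$ is independent of the family $\mathcal C$ of all other codewords.

Write $\widehat S_m=(S_0\setminus T)\cup T'$, where $T\subset S_0$ and $T'$ consists of $t'$ untransmitted messages. Let $\Delta=|T|+t'$. Comparing $\widehat S_m$ with $S_0\setminus T$ and with $S_0$ in~\eqref{eq:fit} gives
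\begin{equation}\label{eq:event}
\|x+c(T)-c(T')\|^2\le R_{T,t'}.
\end{equation}
For fixed $T$ and $T'\ne\emptyset$, the vector $c(T')$ is isotropic and independent of $x$ and of the codewords of $S_0$. The squared distance from $x+c(T)$ to the complex line spanned by $c(T')$ is therefore $V_T$ times a ${\rm Beta}(\nb,1)$ variable. So~\eqref{eq:event} has conditional probability at most $(R_{T,t'}/V_T)^{\nb}$. This bound also holds for $T'=\emptyset$. The union bound yields
\begin{equation}\label{eq:Delta}
\P[\Delta\ge d\mid x]\le\pi_K(d)\qquad\text{if }\xi\in\Xi .
\end{equation}

Apply Lemma~\ref{le:tail} with $nu^2=(d+1)\ln M$. Outside an event of probability $\sum_{d\ge1}\binom Md M^{-d-1}\le2/M$, we have $\|c(S_0)-c(S)\|^2\le\nb\sigma_-\eta_d$ for all $d$ and all $S\subset[M]\setminus\{m\}$ with $|S\triangle S_0|=d$. Let $\theta_d=\arcsin\sqrt{\eta_d}$ if $\eta_d<1$, and $\theta_d=\pi$ otherwise. Then, outside an event of probability $p_0$, we have $\xi\in\Xi$ and the angle $\Theta$ between $x$ and $r_m$ is at most $\theta_\Delta$.

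\subsection{Power of the Test}
The residual $r_m$ is a function of $(x,\mathcal C)$. Given $(x,\mathcal C)$, the codeword $c_m$ has density proportional to $e^{2\operatorname{Re}\langle c_m,x\rangle}$ on the sphere. The conditional probability of rejecting $m$ is therefore a function $g(\xi,\Theta)$.

This function is nondecreasing in $\Theta$. Indeed, take two acceptance caps and the reflection that swaps their centers. It maps the part that belongs only to the cap farther from $x$ onto the part that belongs only to the nearer cap, and it does not decrease the density there.

Next we bound $\E g(\xi,\theta)$ for a fixed $\theta$. Let $\varphi$ be the angle between $c_m$ and $x$. By rotational symmetry,
\[
\E g(\xi,\theta)=\P[\cos\varphi\cos\theta+V\sin\varphi\sin\theta\le s],
\]
where $V$ is a coordinate of an independent uniform unit vector in $\mathbb R^{2n-1}$. The same expression results if we fix $c_m$ and a unit vector at angle $\theta$ from it, and ask that the cosine between this vector and $x$ be at most $s$. Taking this vector as the first axis gives
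\[
\E g(\xi,\theta)=\P\big[\chi\ge A\sqrt{1-s^2}\cos\theta\big],\qquad
\chi=s\|Z'+(A\sin\theta)e\|-\sqrt{1-s^2}\,Z_1 .
\]
Here $(Z_1,Z')$ is standard Gaussian in $\mathbb R\times\mathbb R^{2n-1}$ and $e$ is a unit vector. The function $\chi$ is convex and $1$-Lipschitz, and its mean is at most $s\sqrt{2n-1+A^2\sin^2\theta}$. The median of a convex function of a Gaussian vector is at most its mean~\cite{Kwa}. By Gaussian isoperimetry, $\chi$ exceeds its median by $t\ge0$ with probability at most $Q(t)$. Hence $\E g(\xi,\theta_d)\le\beta_d$.

Outside the exceptional event,
\[
g(\xi,\Theta)\le g(\xi,0)+\sum_{d=1}^M\mathbf 1\{\Delta\ge d,\ \xi\in\Xi\}\big(g(\xi,\theta_d)-g(\xi,\theta_{d-1})\big).
\]
The increments are nonnegative. By~\eqref{eq:Delta}, the rejection probability is thus at most~\eqref{eq:q} with $\E g(\xi,\theta_d)$ in place of $\beta_d$. Summation by parts shows that~\eqref{eq:q} is nondecreasing in each $\beta_d$. So the rejection probability is at most $q_K$.

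Finally, if the list is suppressed, at least $K-\ell+1$ transmitted messages were rejected. For $K\ge\ell$, the missed fraction is therefore at most $K/(K-\ell+1)$ times the rejected fraction. Adding $p_{\rm c}$ proves~\eqref{eq:main}.

\section{Proof of Theorem~\ref{th:closed}}\label{a:closed}
\begin{lemma}\label{le:mom}
If $p\ge1$ or $-\nb\le p<0$, then $\E\|x+c(T)\|^{2p}\le(\|x\|^2+(\nb+p)|T|P)^p$ for every $x\neq0$.
\end{lemma}
\begin{IEEEproof}
Let $f(v)=(\|v\|^2+b)^p$ with $b>0$, and let $\kappa=(\nb+p)/n$. Then
\[
\frac{\nabla^2f}{4n}=pf^{1-1/p}\Big(1+\frac{p-1}n\,\frac{\|v\|^2}{\|v\|^2+b}\Big)\le p\kappa f^{1-1/p},
\]
and $p\nabla^2f\ge0$. Let $m(u)$ and $\bar m(u)$ be the means of $f$ over the sphere and the ball of radius $\sqrt u$ centered at $x$. By the divergence theorem, $m'(u)$ is the mean of $\nabla^2f/(4n)$ over the ball.

If $p\ge1$, then $m$ is nondecreasing, so $\bar m\le m$, and $t\mapsto t^{1-1/p}$ is concave. If $p<0$, then $\bar m\ge m$ and this power is convex. In both cases, Jensen's inequality gives $m'\le p\kappa m^{1-1/p}$. Integrating yields $m(E)\le(\|x\|^2+b+\kappa E)^p$. Apply this to one codeword at a time, and let $b\downarrow0$.
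\end{IEEEproof}

Replacing $[K-1]$ by $[J]$ in~\eqref{eq:pi} only adds terms. Write $t=|T|$.

\emph{Part (a).} The inner sum in~\eqref{eq:pi} equals $\omega_{d-t}(\nu)\min\{1,e^{\tau t}(\xi/V_T)^{\nb}\}$. The first claim follows from $\min\{1,u\}\le u^\rho$ and Lemma~\ref{le:mom} with $p=-\rho\nb$. By concavity of the logarithm, $G_t\ge\rho t((1-\rho)C-\tau)$. The choice $\rho=(C-\tau)/(2C)$ gives $G_t\ge t(C-\tau)^2/(4C)$. Hence $\pi_K(d)\le\omega_d(\mu)\le(e\mu/d)^d$.

\emph{Part (b).} The inner sum is at most $(W_t/V_T)^{\nb}$. By Lemma~\ref{le:mom}, $\P[V_{[J]}<\gamma]\le B_J(\gamma)$ and $\E\min\{1,(W_t/V_T)^{\nb}\}\le B_t(W_t)$. For the alternative bound, let $p=\rho\nb\ge1$ and $b=(\nb+p)(J-t)P$. Condition on $c(T)$ and apply Markov's inequality and Lemma~\ref{le:mom} to $[J]\setminus T$:
\[
\E\big[\min\{1,(W_t/V_T)^{\nb}\}\mathbf 1\{V_{[J]}\ge\gamma\}\big]
\le\E\Big[\Big(\min\Big\{1,\frac{W_t}{V_T}\Big\}\frac{V_T+b}\gamma\Big)^p\Big]\le\Big(\frac{W_t+b}\gamma\Big)^p .
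\]
Summing over $T$ completes the proof.

\section{Proofs of Theorems~\ref{th:det} and~\ref{th:area} and Corollary~\ref{co:area}}\label{a:conv}
\subsection{Detection Converse}
Given $\Ka=K\ge1$, define the randomized test
\[
\phi=\mathbf 1\big\{w_1\in\Wh\setminus\{w_2,\dots,w_K\}\big\}\min\{1,K/|\Wh|\},
\]
and put $\phi=0$ if $K=0$. When the messages are distinct, averaging over the choice of user~$1$ turns $\phi$ into $|\mathcal W\cap\Wh|/\max\{K,|\Wh|\}$. This is at least one minus the sum of the missed and false fractions. So $\E[1-\phi]\le\bar\epsilon$.

Let $\E_0$ refer to the experiment in which $c_{w_1}$ is omitted from $y$ and nothing else changes. There $w_1$ is independent of $\Wh$, so $\E_0\phi\le\E[\Ka]/M$. If $\Ka$ is unknown, the decoder behaves as it does with $K-1$ users. Hence $\E_0[\phi\mid \Ka=K]\le Kf_{K-1}/M$, where $f_j$ is the FA probability given $j$ users. In the Poisson case, $KP_{\Ka}(K)=\lambda P_{\Ka}(K-1)$, and so
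\begin{equation}\label{eq:null}
\E_0\phi\le\lambda\eF/M .
\end{equation}
Given $U$, $\Ka$, and the messages, the two experiments differ by a shift of norm at most $\sqrt E$. By the Neyman--Pearson lemma, a test of size $u$ misses with probability at least $Q(A-Q^{-1}(u))$. This function of $u$ is convex and decreasing. Jensen's inequality gives $\bar\epsilon\ge Q(A-Q^{-1}(\E_0\phi))$, which proves both claims.

\subsection{Area Converse}
Let $w=(w_1,\dots,w_K)$. Let $G$ consist of $\Gamma$, all the $I_j$, and the messages $w_j$ with $I_j=0$. The chain rule gives
\[
K\ln M+h(z)\le H(G\mid\Omega)+h(y_K\mid G,\Omega)+H(w\mid y_K,G,\Omega).
\]
The first term is at most $H(\Gamma)+Kh_{\rm b}(D/K)+(K-D)\ln M$. The last is at most $D\ln\ell$. Indeed, going down from $j=K$, each $w_j$ is either revealed by $G$ or lies in $\mathcal L_j$, and it then determines $y_{j-1}$. Bounding the middle term by $h(y_K)\le n\ln(\pi e(1+KP))$ proves the first inequality.

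The middle term is also at most $h(v_K)$, where $v_j=z+\sum_{i\le j}I_ic_{w_i}$. Put
\[
\Sigma=\E[c_{w_1}c_{w_1}^{\mathsf H}],\qquad\Lambda=(I_n+b\Sigma/P)^{-1},\qquad u_j=\E[v_j^{\mathsf H}\Lambda v_j].
\]
Then $\Lambda\preceq I_n$, $\Lambda\Sigma\Lambda\preceq(P/b)\Lambda$, and $-\ln\det\Lambda\le n\ln(1+b)$. By assumption, $v_{j-1}$ is independent of $w_j$. Therefore
\[
u_j-u_{j-1}\le E\,\E[I_j]+2\,\E|v_{j-1}^{\mathsf H}\Lambda c_{w_j}|\le E\,\E[I_j]+2\sqrt{Pu_{j-1}/b}.
\]
Thus $u=\max_ju_j$ satisfies $u\le n+DE+2K\sqrt{Pu/b}$, so $\sqrt u\le\sqrt{n+DE}+2K\sqrt{P/b}$. The maximum-entropy bound $h(v_K)\le n\ln(\pi eu/n)-\ln\det\Lambda$ proves the second inequality.

\subsection{The Corollary}
Given $U$, let $d_j$ be the largest probability that $w_j$ lies in a list of $K$ messages computed from $y_j$. A receiver can simulate extra users, so $1-d_j$ is nondecreasing. It is thus a nonnegative combination of step functions, which gives
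\[
\bar p\sum_{j\le K}(1-d_j)\le\sum_{j\le K}P_{\Ka}(j)(1-d_j).
\]
Subsampling $\Wh$ to at most $j$ elements shows that $d_j\ge\E[\phi\mid\Ka=j,U]$. So the right side has mean at most $\bar\epsilon$. Apply Theorem~\ref{th:area} with $\ell=K$ and constant $\Gamma$, and average over $U$ using the concavity of $h_{\rm b}$.

\section{Proof of Theorem~\ref{th:region}}\label{a:region}
Here $p_{\rm c}\to0$. Mixing $Y$ with an atom at zero shows that $\psi(f)$ is continuous in $S^*$, uniformly in $f$.

\subsection{Achievability}
Fix $f\in[0,1)$. Choose $\delta>0$ and finitely many points $x_i\ge\delta$, with probabilities $\kappa_i>0$ and mean $\bar x$, such that $x'=(1+\delta)\bar x<S^*$. This can be done with $\sum_i\kappa_i(F(x_i-\delta)-f)^+$ arbitrarily close to $\psi(f)$.

Assign a fraction $\kappa_i+o(1)$ of the messages to a subframe of length $n_i=\lfloor n\kappa_ix_i/\bar x\rfloor$. In that subframe, use Theorems~\ref{th:main} and~\ref{th:closed}(a) with energy $E$, $\ell=1$, $\tau=\ln M$, and $s\sqrt{2n_i-3}=\sqrt{2\ln M}$. Let $\sigma_\pm\to1$ slowly enough that $p_0\to0$. The expected number of false messages tends to zero.

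Suppose that $\Ka(\ln M)/n\le x_i$. With probability tending to one, a user in subframe $i$ shares it with at most $J=\lceil(1+\delta)\kappa_ix_in/\ln M\rceil$ others. For this $J$, we have $C/\ln M\to\ln(1+\alpha x')/x'>1$. Since $J=M^{o(1)}$, eventually $\mu\le2$ in~\eqref{eq:mu}. For each fixed $d$, we have $\eta_d\to0$, and so $\beta_d\to0$ because $\alpha>1$. By~\eqref{eq:simple}, the user is missed with vanishing probability.

By Chebyshev's inequality, $\widehat{\mathsf S}=(\|y\|^2/n-1)/\alpha$ differs from $\Ka(\ln M)/n$ by $o(1)$ in probability. Let $V$ be uniform on $[0,1]$ and part of $U$. Choose $x_f\le\infty$ with $\P[\mathsf S+\delta V>x_f]=f$. The receiver outputs $[M]$ if $\widehat{\mathsf S}+\delta V>x_f$, and the union of the subframe lists otherwise. Then $\limsup P_{\rm FA}\le f$ and
\[
\limsup P_{\rm MD}\le\sum_i\kappa_i\P[x_i<\mathsf S+\delta V\le x_f]\le\sum_i\kappa_i(F(x_i-\delta)-f)^+ .
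\]
This achieves $\psi(f)$, and the case $f=1$ is trivial. Time sharing through $U$ and the continuity of $\Psi$ on $(0,1)$ give $\Psi(\eF)$.

\subsection{Converse}
Let $\Ka$ be known, and condition on $U$. All estimates below are uniform over deterministic codes. Fix a small $\delta>0$, an integer $r$, and $x_0>0$. Let $K$ be a multiple of $r$ with $K(\ln M)/n\to x_0$.

In the system with $k$ users, let $\mathcal G_k(d)$ be the event that $|\Wh|\le n$ and $w_l\in\Wh$ for at least $dk$ indices $l$. Let $\bar d_k$ be the largest $d\in\{0,1/k,\dots,1\}$ with $\P[\mathcal G_k(d)]\ge\delta$, or zero if there is none. Put $d_j^*=\max_{j\le k\le K}\bar d_k$. Let $S_\delta$ be the value of $S^*$ for $\alpha/(1-\delta)$. We claim that
\begin{equation}\label{eq:claim}
\frac{\ln M}n\sum_{j\le K}d_j^*\le S_\delta+x_0(5\delta+1/r)+o(1).
\end{equation}

To prove this, we apply Theorem~\ref{th:area} to the channel with noise $z_0\sim\CN(0,(1-\delta)I_n)$. We use $o(n)$ nats of side information to make the events $\mathcal G_k$ occur. Split $[K]$ into $r$ consecutive blocks of equal size. For block $i$, pick $k\ge iK/r$ with $\bar d_k=d^*_{iK/r}$, and let $\mathcal G=\mathcal G_k(\bar d_k)$. If $\bar d_k=0$, use empty lists. Otherwise, build the lists in three steps, with all auxiliary randomness placed in $\Omega$.

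\emph{1) Noise.} The set $\mathcal A=\{z:\P[\mathcal G\mid z]\ge\delta/2\}$ has probability at least $\delta/2$. Let $\zeta\sim\CN(0,\delta I_n)$ and $g(z_0)=\P[z_0+\zeta\in\mathcal A\mid z_0]$. Borell's reverse hypercontractive inequality~\cite{Bor} states that $\|g\|_q\ge\|\mathbf 1_{\mathcal A}\|_p$ whenever $q<p<1$ and $1-\delta\le(1-p)/(1-q)$. Take $p=-q=\delta/2$. By Markov's inequality, $g(z_0)$ exceeds a positive constant depending only on $\delta$ with probability at least $1-\delta$.

Hence, except with probability $2\delta$, one of $N(\delta)$ independent copies of $\zeta$ gives $\tilde z=z_0+\zeta\in\mathcal A$. Record the first such index in $\Gamma$. If there is none, record this and use empty lists.

\emph{2) Messages.} Given $\tilde z$, the law of the $k$ messages conditioned on $\mathcal G$ has relative entropy at most $\ln(2/\delta)$ from the uniform law. Following Marton~\cite{Mar}, generate $\tilde w$ with this law sequentially, coupling each $\tilde w_j$ maximally with $w_j$ given the past. By Pinsker's inequality and the chain rule, the expected number of disagreements is at most $\sqrt{k\ln(2/\delta)/2}$. Record their positions and both values in $\Gamma$. Over all blocks, $H(\Gamma)=O(K+\sqrt K\ln M)=o(n)$.

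\emph{3) Lists.} For $j$ in block $i$, the triple $(y_j,\Omega,\Gamma)$ determines $\tilde z+\sum_{l\le j}c_{\tilde w_l}$. Add the codewords of $k-j$ fresh uniform messages and run the $k$-user decoder. Do this $N'=\lceil\delta^{-3}\rceil$ times, and let $\mathcal L_j$ be the union of the outputs of size at most $n$. The indicator $I_j$ depends only on $(\Omega,z_0,w_1,\dots,w_j)$.

Let $m_j$ be the probability, given $(\tilde z,\tilde w_1,\dots,\tilde w_j)$, that a fresh completion lies in $\mathcal G$. Given $\tilde z$, the law of $(\tilde w_1,\dots,\tilde w_j)$ has density at most $2m_j/\delta$ with respect to the uniform law. So $\P[m_j<\delta^2]\le2\delta$, and some completion lies in $\mathcal G$ except with probability $3\delta$. In an unlimited sequence of trials, the first successful completion gives a message vector with the conditional law of step~2. That law is exchangeable. Consequently,
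\[
\E[I_j]\ge\bar d_k-5\delta-\P[\tilde w_j\ne w_j].
\]

Apply Theorem~\ref{th:area} with $\ell=N'n$, power $P/(1-\delta)$, and $b\to0$ slowly. Note that $K\sqrt{P/n}\to0$. For $x=D(\ln M)/n$, we get $x\le\ln(1+\alpha x/(1-\delta))+o(1)$, and so $x\le S_\delta+o(1)$. Since $d_j^*$ is nonincreasing, $\sum_jd_j^*\le(K/r)(1+\sum_id^*_{iK/r})$. This proves~\eqref{eq:claim}.

Now let $J\in\{0,\dots,K\}$ be independent of everything else, with $\P[J\ge j]=d_j^*$. By the definition of $\bar d_k$, the MD probability given $\Ka=k\in[K]$ is at least $(1-d_k^*)\P[|\Wh|\le n\mid\Ka=k]-\delta-o(1)$. Hence
\[
P_{\rm MD}\ge\P[J<\Ka\le K,\ |\Wh|\le n]-\delta-o(1).
\]
Also, $\P[\Ka\le K,|\Wh|>n]\le P_{\rm FA}/(1-K/n)$. By weak convergence, eventually $\P[\Ka(\ln M)/n>x]\ge F(x+\delta)-\delta$ for all $x$. With $Y=J(\ln M)/n+\delta$, we obtain
\[
P_{\rm MD}\ge\E[(F(Y)-P_{\rm FA})^+]-\P[\mathsf S\ge x_0]-2\delta-o(1).
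\]
Choose $x_0$ large, and then $\delta$ and $1/r$ small. By~\eqref{eq:claim}, every deterministic code satisfies $P_{\rm MD}\ge\psi(P_{\rm FA})-o(1)$. Since $\Psi\le\psi$ is convex and nonincreasing, averaging over $U$ completes the proof.

\section{Proof of Theorem~\ref{th:poisson}}\label{a:poisson}
The assumptions give $p_{\rm c}+e^{-\lambda/8}=o(\eM)$ and, eventually, $a\le L$ and $\ln M\le2L$. Gaussian tail estimates give $\Ed-L\asymp\sqrt{aL}$, while $\Es-L\asymp\lambda L^2/n$. In particular, $X=O(L)$. Put $x=Q^{-1}(\lambda\eF/M)$.

\subsection{Achievability}
Suppose that $\Ed\le E=L+O(X)$ and $E\ge\Es+\delta_0X$ for a fixed $\delta_0>0$. Fix a small $\kappa>0$ and use Theorem~\ref{th:closed}(a) with
\begin{gather*}
\ell=\lceil\kappa\lambda\rceil,\qquad s\sqrt{2n-3}=Q^{-1}(\ell\eF/M)=x+O(L^{-1/2}),\qquad\tau=L+2\ln a,\\
J=\lceil\lambda+3\sqrt{a\lambda}\rceil,\qquad\sigma_-=\tfrac12,\qquad\sigma_+=(n/\nb)(1+P)\big(1+\sqrt{2a/n}\big)^2 .
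\end{gather*}
The FA target is met. By Lemma~\ref{le:tail} and the Poisson Chernoff bounds, $p_0+\P[\Ka\notin[\lambda/2,J]]=o(\eM)$. The function $\ln(1+u)/u$ is bounded and Lipschitz, so
\[
\Big|C-\frac n\lambda\ln(1+\lambda P)\Big|=O\big(LP+L\sqrt{a/n}\big)+o(\lambda L^2/n)=o(X).
\]
As a function of $E$, the term $(n/\lambda)\ln(1+\lambda E/n)$ equals $L$ at $\Es$ and has slope bounded away from zero. Hence $C-\tau$ is at least a positive constant times $X$, and $(C-\tau)^2/(4C)$ is at least a positive constant times $a$. Eventually, therefore, $\mu\le2\lambda/a^2$.

Take $d=\lceil e^2\mu+2a\rceil=o(\lambda/a)$. By~\eqref{eq:mu}, $\pi_K(d)\le\eM^2$ for $K\le J$. Moreover, $\eta_d+s^2=O(dL/n)=o(X/(aL))$. By~\eqref{eq:main} and~\eqref{eq:simple},
\[
P_{\rm MD}\le\frac{Q\big(A-x-O(L^{-1/2})-o(X/(a\sqrt L))\big)}{1-2\kappa}+o(\eM).
\]

For part 1, take $E=L+(1+\delta_0)X$. The argument of $Q$ then exceeds $Q^{-1}(\eM)$ by a diverging amount, so the MD target is met.

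For part 2, take $A=\sqrt{2\Ed}+\delta/\sqrt a$ with $\delta>0$ fixed. The hypothesis supplies $\delta_0$, and both error terms in the argument of $Q$ are $o(1/\sqrt a)$. For every fixed real $\delta$,
\begin{equation}\label{eq:ratio}
Q\big(Q^{-1}(\eM)+(\delta+o(1))/\sqrt a\big)=\eM e^{-\sqrt2\delta+o(1)}.
\end{equation}
So the MD target is met if $\kappa$ is small enough.

\subsection{Converse for Part 1}
Since $\bar\epsilon=O(\eM)$, Theorem~\ref{th:det} gives $E^*\ge\Ed-O(\sqrt{L/a})=\Ed-o(X)$. With $\Ka$ known, there is a further loss of $O(a)$, which is $o(X)$ if $a=o(L)$.

Next, apply Corollary~\ref{co:area} with $K=\lfloor\lambda\rfloor$. The Poisson probabilities are nondecreasing on $[K]$, so $\theta=\bar\epsilon/\P[1\le\Ka\le K]=O(\eM)$. This gives $E^*\ge\Es-O(\eM L)-o(X)$, whether or not $\Ka$ is known.

\subsection{Converse for Part 2}
Suppose that, along a subsequence, codes exist with $A=\sqrt{2\Ed}-\delta/\sqrt a$ for a fixed $\delta>0$. Append coordinates that the decoder ignores, so that every codeword has energy exactly $E$. Let $u=A-x$ and $\beta=Q(u)$. By~\eqref{eq:ratio}, $\beta=\eM e^{\sqrt2\delta+o(1)}$.

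The variables $Z_i=2\operatorname{Re}\langle c_{w_i},z\rangle/A$ are standard normal. Let $\mathcal H_i=\{Z_i\le-u\}$ and $\mathcal B=\{|\Wh|>2\Ka\}$. Then $\P[\mathcal B]\le2\eF=O(\beta)$.

On $\mathcal H_1$, the log-likelihood ratio between the two experiments of Appendix~\ref{a:conv} is at most $A^2/2-Au=(x^2-u^2)/2$. By~\eqref{eq:null} and $u=o(x)$,
\[
\E[\phi\mathbf 1_{\mathcal H_1}]\le Q(x)e^{(x^2-u^2)/2}=o(\beta).
\]
We have $\phi\ge1/2$ unless $\Ka=0$, two messages collide, $w_1$ is missed, or $\mathcal B$ occurs. Therefore
\begin{equation}\label{eq:beta}
\beta\le\eM+\P[\mathcal H_1\cap\mathcal B,\ \Ka\ge1]+o(\beta).
\end{equation}
Average over the users and apply the Cauchy--Schwarz inequality. The middle term is then at most the square root of $\P[\mathcal B]\,(O(\beta/\lambda)+\P[\mathcal H_1\cap\mathcal H_2])$. It remains to show that $\P[\mathcal H_1\cap\mathcal H_2]=o(\beta)$.

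Let $w'$ be a fresh uniform message and $\mathcal N=\{\|c_{w_1}-c_{w'}\|^2\le L/2\}$. Consider the experiment in which user~$1$ sends $c_{w'}$ instead. There, the event $\{w_1\in\Wh\}\setminus\mathcal B$ has probability at most $2\lambda/M=2e^{-L}$. Given the codebook and the messages, on $\mathcal N$, the log-likelihood ratio of the true experiment to this one has mean at most $L/2$ and variance at most $L$. Splitting according to whether it exceeds $3L/4$ gives
\[
\P[\mathcal N]\le e^{-\lambda}+\eM+p_{\rm c}+\P[\mathcal B]+16/L+2e^{-L/4}\to0 .
\]
Eventually $E\le2L$. So if $\|c_{w_1}-c_{w_2}\|^2>L/2$, the conditional correlation of $Z_1$ and $Z_2$ is at most $7/8$. Considering $Z_1+Z_2$, we obtain
\[
\P[\mathcal H_1\cap\mathcal H_2]\le\beta\,\P[\mathcal N]+Q(4u/\sqrt{15})=o(\beta).
\]
Now~\eqref{eq:beta} reads $\beta\le\eM+o(\beta)$, a contradiction. Hence $\sqrt{2E^*}=\sqrt{2\Ed}+o(1/\sqrt a)$, and part 2 follows from~\eqref{eq:ratio}.

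\section{Numerical Evaluation}\label{a:num}
We take $\sigma_-=0.96$ and $\sigma_+=1.045$. In both cases $p_{\rm c}<10^{-33}$, and the FA target follows from $Q(x)\le e^{-x^2/2}/(x\sqrt{2\pi})$.

\subsection{Achievability for $\lambda=50$}
Take $E=144.5$, $\ell=8$, and $s\sqrt{2n-3}=13.42$. Use Theorem~\ref{th:closed}(a) with $\nu=1/4$ and $J=K-1$. Then $p_0\le3\cdot10^{-6}$ and $\P[\Ka\notin[21,85]]\le4\cdot10^{-5}$. For $K\ge21$, we have $K/(K-7)\le w(K)=1+11/(K+1)$. Also, $\E[w(\Ka)\binom{\Ka}t]\le1.22\cdot50^t/t!$.

For fixed $\rho$, the expression defining $G_t$ is concave in $t$, so it suffices to check endpoints. With $\rho=0.15$, we get $G_t/t\ge3.69$, $3.20$, and $2.66$ for $t\le8$, $18$, and $30$, respectively. With $\rho=0.11$, we get $G_t\ge74$ for $30\le t\le84$. In that range we use $\sum_t\binom Jt\le2^{84}$. It follows that $\E[w(\Ka)\pi_{\Ka}(d);\,21\le\Ka\le85]\le1.22\,\bar\pi(d)$, where
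\[
\bar\pi(d)=\min\{\omega_d(1.5)+e^{1/4}\omega_9(2.04),\ \omega_d(2.29)\}+10^{-6}.
\]
The following upper bounds hold.
\begin{center}
\begin{tabular}{c|ccccc}
$d$&$3$&$4$&$6$&$10$&$14$\\\hline
$10^4\beta_d$&$5.4$&$7.4$&$15$&$63$&$250$\\
$\bar\pi(d+1)$&$0.3$&$0.09$&$0.007$&$3\cdot10^{-4}$&$2\cdot10^{-6}$
\end{tabular}
\end{center}
Grouping the terms of~\eqref{eq:q} accordingly gives $P_{\rm MD}\le1.22\cdot7.2\cdot10^{-4}+4\cdot10^{-5}<10^{-3}$.

\subsection{Achievability for $\lambda=300$}
Take $E=223$, $\ell=1$, and $s\sqrt{2n-3}=13.58$. Use Theorem~\ref{th:closed}(b) with $\tau=93$, $J=356$, and $d=15$. Then $\P[\Ka>357]\le6.6\cdot10^{-4}$, $p_0\le4\cdot10^{-5}$, and $\beta_{14}\le10^{-5}$. Write $\xi=\nb\sigma$. For every $\tau_0>0$, the inequality $u^+\le e^{u-1}$ gives
\[
W_t^{\nb}\le(\nb\varsigma)^{\nb}e^{\tau_0t}\omega_{15-t}(Me^{-\tau_0}),\qquad\varsigma=(\tau/\tau_0)e^{\sigma\tau_0/\tau-1}.
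\]

For $t\le14$, take $\tau_0=\tau/\sigma\ge\ln M$ and $\rho=1/2$. Then $B_t(W_t)\le e^{-6.5t}\sqrt{\omega_{15-t}(1)}$. Since $\omega_j(1)\le e^{15}15^{-j}$, these terms contribute at most $3\cdot10^{-5}$.

For $t\ge15$, take $\tau_0=120\ln2$, so that $0.97\le\varsigma\le1.0474$, and set $\gamma=4.755\,\nb\varsigma$. Put $v_t=e^{(\tau_0t+256)/\nb}$. The ratio $\varsigma/(\sigma+(1-\rho)tP)$ increases with $\sigma$ when $\sigma+(1-\rho)tP\ge\tau/\tau_0$, which holds for all the choices below. With $\rho=0.025$, this gives $B_J(\gamma)\le1.1\cdot10^{-4}$. Moreover,
\[
\ln B_t(W_t)\le\rho\nb\ln\frac{1.0474\,v_t}{1.045+(1-\rho)tP},\qquad
\ln B_t'\le\rho\nb\Big(\frac{v_t+(1+\rho)(J-t)P/0.97}{4.755}-1\Big).
\]
Add $-t\ln q-(J-t)\ln(1-q)$ to either right side. The result is convex in $t$. Its maximum over an interval bounds the logarithm of the binomially weighted sum over that interval.
\begin{center}
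\begin{tabular}{ccccc}
Range of $t$&Bound&$\rho$&$q$&Endpoint values at most\\\hline
$[15,100]$&$B_t$&$0.08$&$0.04$&$-32,\ -59$\\
$[100,281]$&$B_t$&$0.11$&$0.79$&$-80,\ -20$\\
$[281,321]$&$B_t'$&$0.25$&$0.82$&$-25,\ -36$\\
$[321,356]$&$B_t'$&$0.35$&$0.98$&$-22,\ -16$
\end{tabular}
\end{center}
These terms contribute less than $10^{-6}$. By~\eqref{eq:simple}, $P_{\rm MD}<8.6\cdot10^{-4}$.

\subsection{Converses}
For $\lambda=50$, we have $Q^{-1}(\bar\epsilon)>2.878$, $Q^{-1}(0.05/M)>13.28$, and $Q^{-1}(50/M)>12.75$. Theorem~\ref{th:det} gives $E>130.5$ for unknown $\Ka$ and $E>122.1$ for known $\Ka$. For $\lambda=300$, take $K=345$ in Corollary~\ref{co:area}. Then $\bar p=P_{\Ka}(345)>8.59\cdot10^{-4}$ and $\theta<0.0068$, which gives $E>188.3$.

\end{document}
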